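\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Kem}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}

\title{A Short Hardness Proof for Kemeny Aggregation\\ with Three Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peters and Madarasi recently showed that \prob{Kemeny Score} is NP-complete for three unweighted rankings, even if no candidate pair is ordered unanimously.
We give a simpler proof by reduction from \prob{Vertex Cover}.
It uses four blocks per vertex and one candidate per edge, and each of the three rankings is defined in one line.
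The vertex gadget has only two directed triangles, and the best position of an edge candidate follows from a pairing argument that needs no scan of the possible positions.
The same construction, with the same block sizes, also gives short proofs of Madarasi's $\Theta_2^p$-completeness results for winners and precedence and of his coNP-completeness results for consensus recognition.

\medskip
\noindent\textbf{Keywords.}
Kemeny rule; three rankings; NP-completeness; vertex cover; majority tournament.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Kemeny's rule~\cite{Kemeny} combines a list of rankings of the same candidates, called a \emph{profile}, into one order.
An order is charged one unit for every input ranking and every candidate pair on which it differs from that ranking.
The total charge is its \emph{Kemeny score}, and the rule returns the orders of least score, which we call \emph{optimal}.
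In the problem \prob{Kemeny Score}, one is given a profile and an integer $\kappa$ and must decide whether the optimal score is at most $\kappa$.

If there are at most two rankings, each of them is optimal.
Dwork et al.~\cite{Dwork} proved hardness for four rankings and asked about three.
Peters~\cite{Peters} and Madarasi~\cite{Madarasi} answered this question independently in July 2026.
We give a simpler proof of their result, in the form stated in~\cite[Theorem~1]{Madarasi}.
Call a profile of three rankings \emph{all-$2$-to-$1$} if there is no candidate pair on which all three agree.

\begin{theorem}[\cite{Madarasi,Peters}]\label{thm:main}
The restriction of \prob{Kemeny Score} to all-$2$-to-$1$ profiles of three unweighted full rankings is NP-complete.
\end{theorem}

Our construction also handles six other questions about optimal orders.
Given a candidate $x$, \prob{Kemeny Winner} asks if some optimal order begins with $x$, and \prob{Kemeny Unique Winner} asks if all of them do.
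\prob{Kemeny Possible Precedence} and \prob{Kemeny Necessary Precedence} are the same two questions for the condition that $x$ precedes a second given candidate.
Given an order, \prob{Kemeny Consensus Recognition} asks if it is optimal, and \prob{Unique Kemeny Consensus Recognition} asks if it is the only optimal order.

\begin{theorem}[\cite{Madarasi}]\label{thm:optimality}
Under the restriction of Theorem~\ref{thm:main},
\textup{(i)} the four winner and precedence problems are $\Theta_2^p$-complete, and
\textup{(ii)} the two recognition problems are coNP-complete.
\end{theorem}

In the reduction, each vertex of a graph receives four large blocks of candidates.
These blocks have two cheap orders.
One of them costs $M$ more than the other and means that the vertex is selected.
Each edge receives a single candidate, which saves $M$ exactly when at least one endpoint is selected.
Up to a known constant and an error below $M$, the optimal score is therefore $M$ times the size of a minimum vertex cover.

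\paragraph{Relation to prior work.}
Hardness for an unbounded number of rankings is due to Bartholdi, Tovey, and Trick~\cite{BTT}.
Before 2026, it was known for every fixed even number from four on~\cite{Dwork,Biedl} and every fixed odd number from seven on~\cite{Bachmeier}.
The combination of large blocks for variables with single candidates for constraints goes back to Conitzer~\cite{Conitzer}.

We keep the plan common to~\cite{Madarasi} and~\cite{Peters}.
The vertex gadgets lie on a line, an edge candidate is attached to its two endpoints and to their midpoint, and comparisons between edge candidates are treated as an error term.
From Peters we take the use of isolated vertices to make all edges long and even, and the sampling proof of Lemma~\ref{lem:weights}.
From Madarasi we take the layout of the three rankings and the use of unequal block sizes to price a vertex.
Our gadget arises from his six-candidate profile by deleting candidate $2$ and merging candidates $4$ and $5$.
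Penalties for violated edges and graph joins both appear in his proof of Theorem~\ref{thm:optimality}.

The simplification comes from the smaller gadget, its weights, and its analysis; see Table~\ref{tab:comparison}.
Peters's proof, the shorter of the two earlier ones, must reward both states of a vertex.
It uses two kinds of edge candidates with four different endpoint patterns, a six-block gadget designed with a SAT solver, and a separate argument that three rankings induce the tournament.
For \prob{Vertex Cover}, only one state has to be rewarded.
Four blocks then suffice, and one short argument covers both endpoints.
Our weights balance the two halves of every edge exactly, so the padding blocks, parity cases, and regularity assumption of~\cite{Madarasi} are not needed.
For Theorem~\ref{thm:optimality}, Madarasi uses three further variants of his construction and a minimum-cut computation.
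Here only the input graph and the numbering of its vertices change.

\begin{table}[ht]
\centering
\small
\caption{The three proofs of Theorem~\ref{thm:main}. In the last two columns, the graph is first enlarged with isolated vertices, by a factor of at most six and four, respectively. An endpoint case consists of a kind of edge candidate, an endpoint, and a state of that endpoint.}
\label{tab:comparison}
\medskip
\begin{tabular}{@{}lccc@{}}
\toprule
 & Madarasi~\cite{Madarasi} & Peters~\cite{Peters} & This paper\\
\midrule
Source problem & $4$-regular \prob{Max-Cut} & \prob{Max-Cut} & \prob{Vertex Cover}\\
Blocks per vertex & 12 & 6 & 4\\
Candidates per edge & 1 & 2 & 1\\
Triangles used to analyze the gadget & 4 & 6 & 2\\
Endpoint cases treated separately & 4 & 8 & 2\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:preliminaries} replaces blocks by weighted candidates.
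Section~\ref{sec:reduction} contains the proof of Theorem~\ref{thm:main}, whose only outside ingredient is the NP-hardness of \prob{Vertex Cover}.
Section~\ref{sec:other} deduces Theorem~\ref{thm:optimality}.

\section{Preliminaries}\label{sec:preliminaries}

All rankings and orders are strict and total, and we write them as sequences.
Let $\Pi$ be an all-$2$-to-$1$ profile on a candidate set $\cC$.
There is an \emph{arc} $x\to y$ if two of the rankings put $x$ before $y$.
We then call $x$ an \emph{in-neighbor} of $y$, and $y$ an \emph{out-neighbor} of $x$.
The arc is \emph{backward} in any order that puts $y$ before $x$.
A pair is charged twice if its arc is backward and once otherwise.
Hence the Kemeny score of an order is $\binom{|\cC|}2$ plus its number of backward arcs.

Now give each candidate $x$ a positive integer \emph{weight} $w(x)$, and let $N$ be the total weight.
For an order $\sigma$ of $\cC$, or of a subset of $\cC$, define
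\[
\cost(\sigma)=\sum_{x\to y\text{ backward in }\sigma}w(x)w(y).
\]
Let $\cost^\star$ be the least cost of an order of $\cC$.
The \emph{expansion} of an order replaces each $x$ by a \emph{block} $x^1x^2\cdots x^{w(x)}$ of copies.
Let $\Pi^w$ be the profile obtained by expanding the three rankings and then reversing each block in the third.
This is an ordinary profile on $N$ candidates, with no weights of any kind.
We write $\Kem$ for its Kemeny score and $\Kem^\star$ for the optimal value.
The next lemma is a form of Conitzer's result on similar candidates~\cite{Conitzer}, with the proof sketched in~\cite{Peters}.

\begin{lemma}\label{lem:weights}
The profile $\Pi^w$ is all-$2$-to-$1$, and $\Kem^\star=\binom N2+\cost^\star$.
\end{lemma}

\begin{proof}
Copies of different candidates are compared as the originals are, and inside a block the third ranking opposes the other two.
This proves the first claim.

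Let $\rho$ be any order of the $N$ copies, and let $r(\rho)$ count its backward arcs inside blocks.
Choose one copy from each block, uniformly and independently.
The positions of the chosen copies in $\rho$ define an order $\sigma$ of $\cC$, which we call a \emph{sample} of $\rho$.
A given copy of $x$ and a given copy of $y\neq x$ are both chosen with probability $1/(w(x)w(y))$, so
\begin{equation}\label{eq:sampling}
\Kem(\rho)=\binom N2+r(\rho)+\mathbb E[\cost(\sigma)].
\end{equation}
This is at least $\binom N2+\cost^\star$, with equality when $\rho$ is the expansion of an order of least cost.
\end{proof}

\section{The three-ranking reduction}\label{sec:reduction}

This section proves Theorem~\ref{thm:main}.
We construct a profile with weighted candidates from a graph and read off its arcs.
We then determine the cheap orders of the vertex candidates and the cost of adding an edge candidate to such an order.

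\subsection{Source problem}\label{sec:source}

Let $\tau(G)$ be the least number of vertices meeting all edges of a nonempty simple graph $G=(V,E)$.
\prob{Vertex Cover}, the problem of deciding whether $\tau(G)\leq t$ for given $G$ and $t\geq0$, is NP-complete~\cite{Karp}.
For $X\subseteq V$, put
\[
f(X)=|X|+|\{e\in E:e\cap X=\emptyset\}|.
\]
A vertex cover $X$ has $f(X)=|X|$.
Any set $X$ becomes a cover of size at most $f(X)$ when one endpoint of each uncovered edge is added.
Thus
\begin{equation}\label{eq:cover}
\min_{X\subseteq V}f(X)=\tau(G).
\end{equation}

We assume that $V=\{1,\dots,n\}$ and that the endpoints of every edge differ by a multiple of $4$.
To arrange this, number the vertices $1,5,9,\dots$ and fill the gaps with isolated vertices.
For an edge $e=\{i,j\}$ with $i<j$, the \emph{half-length} $\ell_e=(j-i)/2$ is then an integer with $\ell_e\geq2$, and the \emph{midpoint} $(i+j)/2$ is a vertex.

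\subsection{Construction of the rankings}\label{sec:construction}

Put $m=|E|$ and $M=2(n+m)^2$.
Each vertex $k$ has a \emph{group} $Q_k=\{a_k,b_k,c_k,d_k\}$ of four \emph{vertex candidates}, and each edge $e$ has one \emph{edge candidate} $p_e$.
The weights are
\[
w(a_k)=w(c_k)=w(d_k)=M,\qquad w(b_k)=2M-1,\qquad w(p_e)=1.
\]
Let $W=5M-1$ be the weight of a group.

Let $P_k^{\mathrm L}$, $P_k^{\mathrm R}$, and $P_k^{\mathrm{mid}}$ list the candidates of the edges whose smaller endpoint, larger endpoint, and midpoint, respectively, is $k$.
Each list is sorted lexicographically by the pair (smaller endpoint, larger endpoint).
The profile $\Pi$ consists of three concatenations:
\[
\begin{array}{lll}
\pi_1: & c_k\,a_k\;P_k^{\mathrm L}\;b_k\,d_k & \text{for }k=1,\dots,n,\\[1mm]
\pi_2: & d_k\,a_k\;P_k^{\mathrm R}\;b_k\,c_k & \text{for }k=1,\dots,n,\\[1mm]
\pi_3: & b_k\,c_k\;P_k^{\mathrm{mid}}\;d_k\,a_k & \text{for }k=n,\dots,1.
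\end{array}
\]

\subsection{Pairwise relations}\label{sec:relations}

We go through the four kinds of pairs and see that none is unanimous, so that $\Pi$ is all-$2$-to-$1$.

\emph{Two candidates in one group.}
Omitting the index, the rankings are $cabd$, $dabc$, and $bcda$.
They give the following arcs, each supported by exactly two rankings:
\begin{equation}\label{eq:local}
a\to b,\qquad b\to c,\qquad b\to d,\qquad c\to a,\qquad d\to a,\qquad c\to d.
\end{equation}

\emph{Candidates in different groups.}
The arc points to the group with the larger index, and only $\pi_3$ opposes it.

\emph{Two edge candidates.}
If $p_e$ precedes $p_{e'}$ in both $\pi_1$ and $\pi_2$, then each endpoint of $e$ is at most the corresponding endpoint of $e'$.
Since $e\neq e'$, the midpoint of $e$ is strictly smaller, so $\pi_3$ puts $p_{e'}$ first.
The directions of these arcs play no role in this section.

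\emph{An edge candidate and a vertex candidate.}
Let $e=\{i,j\}$ with $i<j$ have midpoint $h$.
The first three rows below show which members of $Q_k$ precede $p_e$ in each ranking.
In every column, one of them reads ``all'' and another reads ``none'', so the remaining one decides the majority.
\begin{equation}\label{eq:edge-arcs}
\begin{array}{c|ccccccc}
 & k<i & k=i & i<k<h & k=h & h<k<j & k=j & k>j\\ \hline
\pi_1 & \text{all} & a,c & \text{none} & \text{none} & \text{none} & \text{none} & \text{none}\\
\pi_2 & \text{all} & \text{all} & \text{all} & \text{all} & \text{all} & a,d & \text{none}\\
\pi_3 & \text{none} & \text{none} & \text{none} & b,c & \text{all} & \text{all} & \text{all}\\ \hline
\text{in-neighbors of }p_e & \text{all} & a,c & \text{none} & b,c & \text{all} & a,d & \text{none}
\end{array}
\end{equation}

\subsection{Orders of the vertex candidates}\label{sec:vertex-orders}

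For $X\subseteq V$, let $\Gamma_X$ be the order of the vertex candidates that lists $Q_1,\dots,Q_n$ one after another, with $Q_k$ arranged as
\[
a_k\,b_k\,c_k\,d_k\quad\text{if }k\in X,
\qquad\qquad
b_k\,c_k\,d_k\,a_k\quad\text{if }k\notin X.
\]
Put $\beta_0=n(2M^2-M)$.

\begin{lemma}\label{lem:vertex}
The order $\Gamma_X$ costs $\beta_0+M|X|$.
An order of the vertex candidates that is not of this form costs at least $\beta_0+M^2$.
\end{lemma}

\begin{proof}
Consider one group.
A backward arc in~\eqref{eq:local} costs $2M^2-M$ if it is incident with $b$, and $M^2$ otherwise.
Each of the triangles $a\to b\to c\to a$ and $a\to b\to d\to a$ contains a backward arc.
If there is only one backward arc, it must be $a\to b$, so the order is $bcda$ and costs $2M^2-M$.
If there are exactly two and neither is incident with $b$, they must be $c\to a$ and $d\to a$, so the order is $abcd$ and costs $2M^2$.
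Any other order has at least three backward arcs, or two including one at $b$.
It costs at least $(2M^2-M)+M^2$.

A backward arc between two groups costs at least $M^2$, and there is none exactly when $Q_1,\dots,Q_n$ appear one after another.
Summing these contributions gives both claims.
\end{proof}

\subsection{Inserting an edge candidate}\label{sec:insertion}

When $p_e$ is inserted into $\Gamma_X$, its \emph{insertion cost} is the total weight of the vertex candidates joined to it by backward arcs.

\begin{lemma}\label{lem:edge}
The least insertion cost of $p_e$ into $\Gamma_X$ is $\ell_eW+M$ if $e$ has an endpoint in $X$, and $\ell_eW+2M$ otherwise.
In the first case, it is attained only immediately before a candidate $b_k$ with $k\in e\cap X$.
\end{lemma}

\begin{proof}
Write $p=p_e$ and $e=\{i,j\}$ with $i<j$, and let $h$ be the midpoint.
For $k\in e$, put $\gamma_k=M$ if $k\in X$ and $\gamma_k=2M$ otherwise.

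First consider only the arcs between $p$ and $Q_k$, where $k\in e$.
By~\eqref{eq:edge-arcs}, the in-neighbors of $p$ in $Q_k$ are $a_k,y$ and its out-neighbors are $b_k,z$, where $\{y,z\}=\{c_k,d_k\}$.
If an out-neighbor precedes an in-neighbor, then one of their two arcs with $p$ is backward wherever $p$ is placed.
Now $b_k$ always precedes $y$, and if $k\notin X$, then also $z$ precedes $a_k$.
Hence $Q_k$ contributes at least $\gamma_k$.
The position immediately before $b_k$ attains this bound, since it pays only for $y$ and, if $k\notin X$, for $a_k$.
For $k\in X$ no other position does, because an earlier one pays for both $a_k$ and $y$, and a later one pays $w(b_k)>M$.

Next let $Z^+$ be the set of out-neighbors of $p$ in $Q_i,\dots,Q_h$, and let $Z^-$ be the set of its in-neighbors in $Q_h,\dots,Q_j$.
By~\eqref{eq:edge-arcs}, the set $Z^+$ consists of $b_i,d_i,a_h,d_h$ and $\ell_e-1$ whole groups, while $Z^-$ consists of $b_h,c_h,a_j,d_j$ and $\ell_e-1$ whole groups.
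Each set therefore has weight $\ell_eW$.
\begin{itemize}
\item If $p$ precedes all of $Q_h$, it pays for $Z^-$ and at least $\gamma_i$ in $Q_i$, in total at least $\ell_eW+\gamma_i$.
\item If $p$ follows all of $Q_h$, it pays for $Z^+$ and at least $\gamma_j$ in $Q_j$, in total at least $\ell_eW+\gamma_j$.
\item Otherwise it pays for $(Z^+\cup Z^-)\setminus Q_h$, which has weight $(2\ell_e-1)W>\ell_eW+2M$ because $\ell_e\geq2$.
\end{itemize}
By~\eqref{eq:edge-arcs}, the first two bounds hold with equality immediately before $b_i$ and $b_j$, respectively.
The minimum is thus $\ell_eW+\min\{\gamma_i,\gamma_j\}$, and both claims follow.
\end{proof}

\subsection{Score bounds and proof of the main theorem}\label{sec:score}

Put $\beta=\beta_0+\sum_{e\in E}(\ell_eW+M)$.

\begin{proposition}\label{prop:value}
We have
\[
\beta+M\tau(G)\leq\cost^\star<\beta+M(\tau(G)+1).
\]
Every order of least cost extends $\Gamma_X$ for some minimizer $X$ of $f$.
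\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:vertex} and~\ref{lem:edge}, an order $\sigma$ of all candidates that extends $\Gamma_X$ satisfies
\begin{equation}\label{eq:lower}
\cost(\sigma)\geq\beta+Mf(X).
\end{equation}
If every edge candidate is put in a cheapest position, the two sides differ only by the number of backward arcs between edge candidates, which is at most $\binom m2<M$.
Taking $X$ to be a minimum vertex cover proves the upper bound.

Since $\ell_e\leq(n-1)/2$, we have $\ell_eW+M\leq3nM$.
The upper bound therefore gives
\[
\cost^\star<\beta_0+M(3nm+n+1)\leq\beta_0+M^2.
\]
By Lemma~\ref{lem:vertex}, an order of least cost extends some $\Gamma_X$.
Then~\eqref{eq:lower} and the upper bound give $f(X)<\tau(G)+1$, so $f(X)=\tau(G)$ by~\eqref{eq:cover}.
The lower bound now follows from~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The score of an order and the all-$2$-to-$1$ condition can be evaluated in polynomial time, so the problem is in NP.
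Given $(G,t)$, output the profile $\Pi^w$ and the threshold
\[
\kappa=\binom N2+\beta+M(t+1)-1.
\]
There are $N=nW+m=O((n+m)^3)$ candidates, so this takes polynomial time.
By Lemma~\ref{lem:weights}, the profile is all-$2$-to-$1$, and $\Kem^\star\leq\kappa$ if and only if $\cost^\star<\beta+M(t+1)$.
By Proposition~\ref{prop:value}, this holds if and only if $\tau(G)\leq t$.
\end{proof}

The proof also recovers the exact value $\tau(G)=\lfloor(\Kem^\star-\binom N2-\beta)/M\rfloor$.
By~\eqref{eq:sampling}, any sample of an optimal order has least cost, so it yields a minimizer of $f$ and hence a minimum vertex cover.
The constructed tournament contains a directed triangle and thus cannot be induced by fewer than three rankings.

\section{Winner, precedence, and recognition problems}\label{sec:other}

We prove Theorem~\ref{thm:optimality} by applying the same construction to suitable graphs.
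Equation~\eqref{eq:sampling} shows that an order is optimal for $\Pi^w$ exactly when it lists the copies of each candidate by increasing superscript and all its samples have least cost.

Let $\alpha$ denote the independence number.
The \emph{join} of two disjoint graphs is their union together with all edges between them.
Adding isolated vertices to a graph does not change the minimizers of $f$, so the next lemma remains valid when the gaps in a numbering are filled.

\begin{lemma}\label{lem:join}
Let $G$ be the join of $A$ and $B$, where $\alpha(B)>\alpha(A)\geq1$.
Then every minimizer of $f$ contains all vertices of $A$ and no isolated vertex of $B$.
\end{lemma}

\begin{proof}
A set minimizes $f$ exactly when its complement $Y$ maximizes $|Y|-|E(G[Y])|$.
By~\eqref{eq:cover}, the maximum of this expression in any graph is the independence number, which for $G$ is $\alpha(B)\geq2$.
A set with $r\geq1$ vertices in $A$ and $s\geq1$ vertices in $B$ has value at most $r+s-rs\leq1$.
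A subset of $V(A)$ has value at most $\alpha(A)$.
Hence every maximizer lies in $V(B)$.
It contains each isolated vertex of $B$, since adding a missing one would increase its value.
\end{proof}

\subsection{Winners and precedence}

\begin{proof}[Proof of Theorem~\ref{thm:optimality}\textup{(i)}]
The class $\Theta_2^p$ consists of the problems solvable in polynomial time with one round of parallel NP queries.
Scores are polynomially bounded, so one such round finds the least score among the orders that satisfy the condition in question and among those that violate it.
Comparing these two values decides each of the four problems.

Deciding whether two given graphs satisfy $\tau(G_1)\leq\tau(G_2)$ is $\Theta_2^p$-complete~\cite[Section~4]{HSV}.
Add isolated vertices until both graphs have the same number of vertices; the question becomes whether $\alpha(G_1)\geq\alpha(G_2)$.
Let $A$ consist of two copies of $G_1$ and two isolated vertices.
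Let $B$ consist of two copies of $G_2$ and one isolated vertex $v$.
Then $\alpha(A)>\alpha(B)$ for a yes-instance and $\alpha(B)>\alpha(A)$ for a no-instance.
Apply the construction to the join of $A$ and $B$, giving $v$ the number $1$.
Let $x$ and $y$ be the first copies of $a_1$ and $b_1$.

For a yes-instance, Lemma~\ref{lem:join}, with the two sides exchanged, shows that every minimizer of $f$ contains $1$.
By Proposition~\ref{prop:value}, $a_1$ is the first vertex candidate in every order of least cost.
It is even the first candidate: we have $a_1\to p_e$ for all $e$ by~\eqref{eq:edge-arcs}, so otherwise moving $a_1$ to the front would lower the cost.
Thus every optimal order for $\Pi^w$ begins with $x$.

For a no-instance, no minimizer of $f$ contains $1$.
Then $b_1$ precedes $a_1$ in every order of least cost, so $y$ precedes $x$ in every optimal order.
In both cases, all four questions about $x$ and $y$ have the same answer as the source instance.
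\end{proof}

\subsection{Consensus recognition and uniqueness}

Here we must exhibit an exactly optimal order, so the arcs between edge candidates matter.
We number the vertices so that all these arcs agree with $\pi_1$.

\begin{proof}[Proof of Theorem~\ref{thm:optimality}\textup{(ii)}]
Optimality is refuted by an order of smaller score, and unique optimality by a different order of at most the same score.
Both problems are therefore in coNP.

Deciding whether $\alpha(F)<t$, for a nonempty graph $F$ and an integer $t\geq1$, is coNP-hard~\cite{Karp}.
We may assume that $F$ comes with a proper $3$-coloring.
Indeed, subdividing every edge twice raises the independence number by exactly the number of edges~\cite{Poljak}.
The old vertices can then receive color $1$, and the two new vertices on each edge colors $2$ and $3$.

Let $A$ consist of two copies of $F$, let $B$ consist of $2t-1$ isolated vertices of color $4$, and let $G$ be their join.
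Put $S=V(A)$.
By Lemma~\ref{lem:join}, the set $S$ is the only minimizer of $f$ if $\alpha(F)<t$, and it is not a minimizer otherwise.

Put $q=4|V(G)|$.
Give the $r$th vertex of color $s$ the number $rq^s$, fill the gaps with isolated vertices, and apply the construction of Section~\ref{sec:construction}.
The assigned numbers are multiples of $4$ and are polynomially bounded.
Consider two edges $\{i,j\}$ and $\{i',j'\}$ with $i<j$ and $i'<j'$.
If $j=j'$, then $\pi_1$ and $\pi_2$ agree on their candidates.
If $j<j'$ and $j$ has color $s$, then $i<q^s\leq j'-j$.
Thus $i+j<i'+j'$, and $\pi_2$ and $\pi_3$ disagree on the two candidates.
In both cases the arc agrees with $\pi_1$.

Form $\sigma_S$ from $\Gamma_S$ by inserting $P_k^{\mathrm L}$ immediately before $b_k$ for every $k$.
The smaller endpoint of each edge lies in $S$, so every edge candidate has least insertion cost.
The edge candidates appear as in $\pi_1$, so no arc between them is backward.
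Hence $\cost(\sigma_S)=\beta+Mf(S)$.
The reduction outputs $\Pi^w$ and the expansion of $\sigma_S$.

If $\alpha(F)\geq t$, then $f(S)\geq\tau(G)+1$.
By Proposition~\ref{prop:value}, $\sigma_S$ does not have least cost, so its expansion is not optimal.

If $\alpha(F)<t$, then $\sigma_S$ has least cost by Proposition~\ref{prop:value}, and any order $\sigma$ of least cost extends $\Gamma_S$ with equality in~\eqref{eq:lower}.
So $\sigma$ lists the edge candidates as $\pi_1$ does, and by Lemma~\ref{lem:edge} it places each $p_e$ between $a_k$ and $b_k$ for some $k\in e\cap S$.
Suppose that $k=j$ for an edge $e=\{i,j\}$ with $i<j$.
Choose $u\in V(B)$; then $u>j$ because $j\in S$.
The only endpoint of the edge $\{i,u\}$ in $S$ is $i$, so its candidate lies between $a_i$ and $b_i$ and precedes $p_e$ in $\sigma$.
But it follows $p_e$ in $\pi_1$, a contradiction.
Every edge candidate is therefore at its smaller endpoint, and $\sigma=\sigma_S$.
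It follows that the expansion of $\sigma_S$ is the only optimal order for $\Pi^w$.
This one reduction proves the hardness of both problems.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The hardness of Kemeny aggregation with three rankings follows from two facts about a four-block gadget: selecting a vertex costs $M$, and an edge saves $M$ when one of its endpoints is selected.
One construction covers the score, winner, precedence, and recognition problems on all-$2$-to-$1$ profiles.
Madarasi~\cite{Madarasi} derives his support classification and the hardness of the Kendall--tau center by transforming such profiles, so those results can also be based on the reduction given here.

\end{document}
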